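\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Attracting Fixed Points in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 37F80; Secondary 32H50, 32S65, 37C25}
\keywords{Endomorphisms of projective space, fixed points, multipliers}

\begin{abstract}
A rational function of degree $d\geq 2$ has $d+1$ fixed points, and up to $d$ of
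them can attract. We solve the corresponding extremal problem for holomorphic
self-maps of $\PP^n$. For every $n$ and $d$, the largest number of attracting fixed
points is $d+d^2+\cdots+d^n$, one less than the number of all fixed points.
For $n\geq 2$ the remaining point can be a saddle, so a repelling fixed point
need not exist.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method for a polynomial with $d\geq 2$ simple roots is a rational map
$\PP^1\to\PP^1$ of degree $d$. It has $d+1$ fixed points. The roots attract, and the
point at infinity repels. No map of degree $d$ has more attracting fixed points,
because there is always one that is repelling or has derivative $1$. This
classical fact follows from the residue theorem \cite[\S 12]{Mil}.

Our subject is the same question in several variables. We work over $\CC$, and we
fix integers $n\geq 1$ and $d\geq 2$. An {\em endomorphism of degree $d$} is a map
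$$ \psi=(\psi_0:\psi_1:\cdots:\psi_n)\,:\,\PP^n\rightarrow\PP^n, $$
where the $\psi_i$ are forms of degree $d$ in $x_0,\ldots,x_n$ with no common zero
in $\PP^n$. Forn{\ae}ss and Sibony \cite[Corollary 3.2]{FS} showed that its number of
fixed points, counted with multiplicity, is
\begin{equation}\label{eq:N}
N\,=\,1+d+d^2+\cdots+d^n .
\end{equation}
The {\em multipliers} at a fixed point $p$ are the eigenvalues
$\lambda_1(p),\ldots,\lambda_n(p)$ of the derivative $D\psi(p)$. The point has
multiplicity one exactly when no multiplier equals~$1$. It is {\em attracting} if all
multipliers have modulus less than $1$, and {\em repelling} if all have modulus
greater than $1$. It is a {\em saddle} if both kinds occur and none has
modulus~$1$.

How many of the $N$ fixed points can attract? Must one of them repel?
For periodic points of unrestricted period the answers are known. A single
endomorphism of $\PP^2$ can have infinitely many attracting cycles \cite{Buz}, and
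every endomorphism has infinitely many repelling cycles \cite{BD}. These theorems
give no information about period one. Here the difficulty is a shortage of parameters.
For $d=2$ there are $n(2^{n+1}-1)$ multipliers to control, and the map has only
$(n+1)\binom{n+2}{2}$ coefficients.

\begin{example}[$n=d=2$]\label{ex:six}
Consider the quadratic endomorphism
$$ \psi(x:y:z)\,=\,\bigl(\,17xz+5y^2\,:\,24yz-2x^2\,:\,23z^2-xy\,\bigr). $$
Its seven fixed points and their multipliers are
$$
\begin{array}{lll}
(\zeta:\zeta^2:1), & \zeta^3=1, & \quad (43\pm\sqrt{-83})/44,\\[2pt]
(\xi:-6/\xi:1), & \xi^3=15, & \quad (29\pm\sqrt{337})/58,\\[2pt]
(0:0:1), & & \quad 17/23 \ \hbox{ and } \ 24/23.
\end{array}
$$
The multipliers in the first row have squared modulus $483/484$. Hence six fixed
points attract, the seventh is a saddle, and none repels.
\end{example}

We shall see that this behavior occurs in all dimensions and degrees.
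Section~2 states the result, derives the upper bound from Ueda's index formula,
and looks at two families of sparse maps. The construction of extremal maps is
carried out with vector fields. Section~3 treats a local model in two variables,
in which a multiple zero splits into sinks only. In Section~4 we write down a
field on $\PP^n$ whose zeros form clusters of sizes $1,d,\ldots,d^n$, and we use
the model to find their eigenvalues. Section~5 returns to maps and completes the proof.
It also gives an application to foliations.

\section{The bound and some sparse maps}

The following theorem answers both questions from the Introduction.

\begin{theorem}\label{thm:main}
Let $n\geq 1$ and $d\geq 2$. There is an endomorphism of $\,\PP^n$ of degree $d$
with exactly $k$ attracting fixed points if and only if
$$ 0\,\leq\, k\,\leq\, d+d^2+\cdots+d^n . $$
The maximum is attained on a non-empty open set of maps whose one remaining fixed
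point has $n-1$ multipliers inside the unit circle and one outside.
For $n\geq 2$, these maps have no repelling fixed point.
\end{theorem}

The closest earlier work concerns relations among the multipliers.
Ueda \cite{Ued} proved that an endomorphism with $N$ distinct fixed points satisfies
\begin{equation}\label{eq:ueda}
\sum_{\psi(p)=p}\ \prod_{j=1}^n\frac{1-s\lambda_j(p)}{1-\lambda_j(p)}
\,\,=\,\,\sum_{k=0}^n d^ks^k \qquad\hbox{for all } s\in\CC .
\end{equation}
The coefficient of $s^k$ is the Atiyah--Bott formula \cite{AB} for the bundle of
$k$-forms. Further relations were found by Guillot \cite{Gui}, and by Guillot and
Ram\'irez \cite{GR} for quadratic maps of the plane with an invariant line.
The upper bound in Theorem~\ref{thm:main} is a direct consequence of
(\ref{eq:ueda}), and we make no claim of novelty for it. Our contribution is its
sharpness. We know of no earlier determination of the maximum for $n\geq 2$.

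\begin{proposition}\label{prop:upper}
An endomorphism of degree $d$ has at most $N-1$ attracting fixed points.
\end{proposition}

\begin{proof}
Suppose that $\psi$ has $N$ attracting fixed points. Then (\ref{eq:ueda}) applies.
Its derivative at $s=1$ says that the numbers $-\lambda_j(p)/(1-\lambda_j(p))$ add up to
$\sum_k kd^k$. We rewrite this as
\begin{equation}\label{eq:trace}
\sum_{p}\sum_{j=1}^n\frac{1+\lambda_j(p)}{1-\lambda_j(p)}\,=\,-M,
\qquad\hbox{where}\quad M=\sum_{k=0}^n(2k-n)d^k .
\end{equation}
Pairing $k$ with $n-k$ shows that $M\geq n(d^n-1)>0$. However, $(1+\lambda)/(1-\lambda)$
has positive real part whenever $|\lambda|<1$. This is a contradiction.
\end{proof}

The rest of Theorem \ref{thm:main} will be proved in Section 5. We first examine
two maps whose fixed points can be listed by hand.

\begin{example}\label{ex:cyclic}
Let $\psi=(x_1^d:x_2^d:\cdots:x_n^d:x_0^d)$. If one coordinate of a fixed point
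vanishes then so does the next, so all fixed points lie in the torus.
In logarithmic coordinates, $\psi$ is $d$ times a cyclic shift.
The multipliers are therefore the numbers $d\zeta$ with $\zeta^{n+1}=1$ and $\zeta\neq 1$.
This map has $N$ distinct fixed points, and all of them repel.
\end{example}

\begin{example}\label{ex:affine}
Define complex numbers $a_1,\ldots,a_n$ by
$$ \prod_{i=1}^n(\lambda+a_i)\,=\,(\lambda+1)^n-\frac{d^n}{d^n-1}. $$
Their product is $-1/(d^n-1)$, so they are nonzero. Hence the polynomial map
$$ \psi_i\,=\,x_i+a_i(x_{i-1}^d-x_i) \qquad (i\in\mathbb{Z}/n\mathbb{Z}) $$
extends from $\CC^n$ to an endomorphism of $\PP^n$. Apart from the origin, it has $d^n-1$
fixed points in $\CC^n$. At each of them the characteristic polynomial of
$D\psi-I$ is $\prod_i(\lambda+a_i)-d^n\prod_i a_i=(\lambda+1)^n$.
All multipliers are zero, so these points attract.
For $n\geq 2$, the $N-d^n$ fixed points at infinity do not attract, by the
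computation in Example~\ref{ex:cyclic}.
\end{example}

Some loss at infinity is unavoidable here. By Proposition \ref{prop:upper}, every invariant
linear subspace of positive dimension contains a fixed point that does not attract.
Our extremal maps will have a flag of subspaces that is close to being invariant, and the
failure of invariance will be used to stabilize the fixed points near it.

\begin{remark}
Let $n\geq 2$, and suppose that all multipliers of $\psi$ lie inside the unit circle except
for one, $\lambda$, which lies outside. Then (\ref{eq:trace}) gives
$\re\frac{\lambda+1}{\lambda-1}>M$, and hence $|\lambda-1|<2/(M-1)$.
Thus the saddle in Theorem \ref{thm:main} is always a weak one.
In Example \ref{ex:six} we have $M=6$ and $\lambda-1=1/23$.
\end{remark}

\section{Splitting a zero into sinks}

A zero of a holomorphic vector field is a {\em sink} if all eigenvalues of the
Jacobian matrix have negative real part. Consider the field $cU^\mu-DU$ on $\CC$,
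where $\mu\geq 2$ and $cD\neq 0$. Its derivative is $-D$ at the origin and $(\mu-1)D$ at
each of the other $\mu-1$ zeros. We can make these $\mu-1$ zeros into sinks, but only by
giving up the origin. In one variable, a multiple fixed point splits into attracting
ones only under a condition on its residue index; see \cite{Buf}.
We get around this by coupling $U$ linearly to a second variable, in the manner of
a feedback compensator in control theory.

\begin{lemma}\label{lem:model}
There exist $a\in\CC\backslash\RR$ with $\re a>0$, and $b\in\CC$, with the
following property. For all integers $\mu$ with $2\leq\mu\leq d^n$, and all $c\in\CC\backslash\{0\}$, the field
\begin{equation}\label{eq:model}
(U,W)\,\mapsto\,\bigl(\,cU^\mu-(1+b)U-aW\,,\ -d\cdot U-W\,\bigr)
\end{equation}
has exactly $\mu$ zeros in $\CC^2$, and all of them are sinks.
\end{lemma}

\begin{proof}
Let $K$ be a large real number, and set
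$$ \omega=\frac{1}{-1+d^n\sqrt{-1}},\qquad
a=\frac{(K-1)(1+\omega)}{d},\qquad b=K-\omega-2 . $$
We have $\re(1/\omega)=-1$ and $\re\omega=-1/(1+d^{2n})$. Hence $\re(1+\mu\omega)>0$
for $1\leq\mu\leq d^n$. In particular, $a$ is not real and has positive real part.

Put $D=1+b-ad=-K\omega$. The zeros of (\ref{eq:model}) are given by $W=-d\cdot U$ and
$cU^\mu=DU$, so there are $\mu$ of them. The Jacobian matrix is
$$ \begin{pmatrix} \mu cU^{\mu-1}-1-b & -a\\ -d & -1\end{pmatrix}. $$
At the origin it has trace $\omega-K$ and determinant $-K\omega$. Its eigenvalues are
$-K$ and $\omega$, so the origin is a sink. At the other zeros we have $cU^{\mu-1}=D$, and
the characteristic polynomial is
$$ \lambda^2+\bigl(K(1+\mu\omega)-\omega\bigr)\lambda+(\mu-1)K\omega . $$
As $K\to\infty$, its two roots $\lambda_1,\lambda_2$ satisfy
$$ \frac{\lambda_1}{K}\,\to\,-(1+\mu\omega)\qquad\hbox{and}\qquad
\frac{1}{\lambda_2}\,\to\,-\frac{1/\omega+\mu}{\mu-1}. $$
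The first limit has negative real part, and the second has real part $-1$.
Only finitely many $\mu$ occur, so a single large $K$ works for all of them.
\end{proof}

\section{A vector field with many time scales}

We fix $a$ and $b$ as in Lemma \ref{lem:model}, and we let $\eps>0$ be a small parameter.
Put $b_0=\cdots=b_{n-2}=b$ and $b_{n-1}=-2$. Our construction uses the linear forms
$$ \sigma=x_0+x_1+\cdots+x_n,\qquad y_0=x_0,\qquad y_i=x_{i-1}+x_i\quad(1\leq i\leq n), $$
$$ \ell_i\,=\,a\,(x_{i+2}+\cdots+x_n)+(-1)^i\eps\, b_i\,x_0\qquad(0\leq i\leq n-1). $$
The sum in $\ell_{n-1}$ is empty. From these we build forms of degree $d$:
\begin{equation}\label{eq:f}
f_i\,=\,y_i^d-\sigma^{d-2}\,\ell_i\,y_{i+1}\quad(0\leq i\leq n-1),
\qquad f_n\,=\,y_n^d ,
\end{equation}
\begin{equation}\label{eq:theta}
F_i\,=\,f_i-f_{i-1}+\cdots+(-1)^if_0,\qquad \theta_i\,=\,\eps^iF_i\qquad(0\leq i\leq n).
\end{equation}
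Thus $f_i=F_i+F_{i-1}$, where $F_{-1}=0$.
Let $e_0,\ldots,e_n$ be the coordinate points of $\PP^n$. In the chart $x_m=1$,
centered at $e_m$, the tuple $\theta$ determines the vector field $v^{(m)}$ with components
\begin{equation}\label{eq:v}
v_i\,=\,\theta_i-\theta_m x_i\,=\,\eps^iF_i-\eps^mF_m\,x_i\qquad(i\neq m).
\end{equation}

\begin{theorem}\label{thm:field}
For $0\leq m\leq n$ and small $\eps>0$, the field $v^{(m)}$ has $d^m$ distinct zeros
that tend to $e_m$ as $\eps\to 0$. At each of them, every eigenvalue of the Jacobian matrix
has the form $\eps^k(\nu+o(1))$, where the integer $k$ and the number $\nu\in\CC$ do not depend
on $\eps$. We have $\re\nu<0$ with exactly one exception: at one of the zeros for $m=n$,
the $n$ values of $\nu$ are $-a,\ldots,-a,1$.
\end{theorem}

Two known devices enter the design. The equations $f_i=0$ make $y_{i+1}$ comparable
to $y_i^d$, and this produces contact of order $d^m$. Such a chain is the
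Masser--Philippon example for the effective Nullstellensatz \cite{Bro}.
The factors $\eps^i$ separate the eigenvalues by size, so that they can be read off from
leading principal minors. This is the method of Fisher and Fuller \cite{FF} for
stabilizing a matrix by row scaling.

Near $e_m$, the coordinates $x_0,\ldots,x_{m-2}$ move fast and can be eliminated.
The coordinates $x_{m-1}$ and $x_{m+1}$ then play the roles of $U$ and $W$ in
(\ref{eq:model}). For $m=n$ there is no $x_{m+1}$, which accounts for the exception.
The next lemma makes this precise.

Fix $m$ with $1\leq m\leq n$. Put $\mu=d^m$, and define $t>0$ by $\eps=t^{\mu-1}$.
We introduce scaled coordinates $Z=(U,W_{m+1},\ldots,W_n)$ by
\begin{equation}\label{eq:scale}
x_{m-1}=t\,U\qquad\hbox{and}\qquad x_l=\eps^{l-m}\,t\,W_l\quad(l>m).
\end{equation}
All estimates are for $\eps\to 0$, uniformly for $Z$ in a bounded set.

\begin{lemma}\label{lem:reduce}
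Near $e_m$, the equations $v_0=\cdots=v_{m-2}=0$ determine $x_0,\ldots,x_{m-2}$ as holomorphic
functions of the other coordinates. After substituting these and {\rm (\ref{eq:scale})}, the map
$$ G_\eps(Z)\,=\,\Bigl(\frac{v_{m-1}}{\eps^m t},\ \frac{v_{m+1}}{\eps^{m+1}t},\ \ldots,\
\frac{v_n}{\eps^n t}\Bigr) $$
converges locally uniformly to a polynomial map $G$. For some constant $c\neq 0$,
we have $G=cU^\mu+U$ if $m=n$. If $m<n$ then the components of $G$ are
\begin{equation}\label{eq:G}
cU^\mu-(1+b)U-aW_{m+1}\qquad\hbox{and}\qquad(-1)^{l-m}d\cdot U-W_l\quad(m<l\leq n).
\end{equation}
\end{lemma}

\begin{proof}
The equations to be solved are
\begin{equation}\label{eq:fast}
F_i\,=\,\eps^{m-i}F_m\,x_i\qquad(0\leq i\leq m-2).
\end{equation}
There are none if $m=1$. For $i\leq m-2$, both $y_i$ and $y_{i+1}$ vanish at $e_m$,
while $\sigma(e_m)=1$ and $\ell_i(e_m)=a$. So the linear part of $f_i$ at $e_m$ is
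$-a(x_i+x_{i+1})$. Passing from the $f_i$ to the $F_i$ is a lower unitriangular row operation,
and this preserves leading principal minors. Therefore
\begin{equation}\label{eq:minors}
\det\Bigl(\frac{\partial F_i}{\partial x_j}(e_m)\Bigr)_{0\leq i,j<k}=\,(-a)^k
\qquad\hbox{for } k\leq m-1 .
\end{equation}
By the implicit function theorem, (\ref{eq:fast}) has a unique small solution
$x_0,\ldots,x_{m-2}$, holomorphic in $(x_{m-1},x_{m+1},\ldots,x_n,\eps)$ near the origin.
If $x_{m-1}=0$ then the zero vector is a solution, because it makes $y_0,\ldots,y_{m-1}$ vanish.
Hence the solution is divisible by $x_{m-1}$, and $x_i=O(t)$ for all $i<m$.

It now follows from (\ref{eq:fast}) that $F_i$ and $f_i$ are $O(\eps^2t)=O(t^{2\mu-1})$
for $i\leq m-2$. Solving (\ref{eq:f}) for $y_{i+1}$, we get
\begin{equation}\label{eq:chain}
y_{i+1}\,=\,\frac{y_i^d+O(t^{2\mu-1})}{a+o(1)}\qquad(0\leq i\leq m-2).
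\end{equation}
In particular, $y_1,\ldots,y_{m-1}$ are $o(t)$. Since $x_{j-1}=y_j-x_j$, this gives
$$ y_0\,=\,x_0\,=\,t\,\bigl((-1)^{m-1}U+o(1)\bigr). $$
We have $2\mu-1>d^{m-1}$, so induction on (\ref{eq:chain}) yields
$y_j=t^{d^j}(c_jU^{d^j}+o(1))$ for $j\leq m-1$. Here $c_0=(-1)^{m-1}$ and $c_{j+1}=c_j^d/a$.
Set $c=c_{m-1}^d$. As $t^\mu=\eps t$, we obtain
$$ y_{m-1}^d=\eps t\,\bigl(cU^\mu+o(1)\bigr)\qquad\hbox{and}\qquad
\ell_{m-1}=\eps t\,\bigl(aW_{m+1}+b_{m-1}U+o(1)\bigr). $$
The term $aW_{m+1}$ is absent when $m=n$. Both $\sigma$ and $y_m$ tend to $1$, and
$F_{m-2}=O(\eps^2t)$. We conclude that
$$ F_{m-1}\,=\,\eps t\,\bigl(cU^\mu-b_{m-1}U-aW_{m+1}+o(1)\bigr). $$

Next, $\ell_m=O(\eps t)$ if $m<n$. So $f_m=(1+tU)^d+O(\eps t)$ in all cases, and
$$ F_m\,=\,f_m-F_{m-1}\,=\,1+t\,\bigl(d\cdot U+o(1)\bigr). $$
The first component of $G_\eps$ equals $F_{m-1}/(\eps t)-F_mU$, so it has the stated limit.

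Finally, let $m<n$. We have $y_{m+1}=1+O(\eps t)$, and $y_l=O(\eps t)$ for $l\geq m+2$.
Thus $f_{m+1}=1+o(t)$, and $f_l=o(t)$ for $l\geq m+2$. The recursion $F_l=f_l-F_{l-1}$ gives
$$ F_l\,=\,t\,\bigl((-1)^{l-m}d\cdot U+o(1)\bigr)\qquad\hbox{for all } l>m. $$
The remaining components of $G_\eps$ are $F_l/t-F_mW_l$, and (\ref{eq:G}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We begin with $m=0$. For $\eps=0$ the field (\ref{eq:v}) is $v_i=-F_0x_i$,
with $F_0(e_0)=1$. It has a zero at $e_0$ with Jacobian matrix $-I$. This zero persists for
small $\eps$, with eigenvalues $-1+o(1)$.

Now let $m\geq 1$. The map $G$ in Lemma \ref{lem:reduce} has exactly $\mu=d^m$ zeros.
If $m<n$ then its first two components are (\ref{eq:model}), and $DG$ is block triangular.
Each further component contributes the eigenvalue $-1$. By Lemma \ref{lem:model},
all zeros of $G$ are sinks. If $m=n$ then $DG$ equals $1$ at the origin and $1-\mu$ at the other zeros.

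Let $Z_0$ be a zero of $G$. The matrix $DG(Z_0)$ is invertible and the maps $G_\eps$ are holomorphic.
Hence $G_\eps$ has a zero $Z_\eps\to Z_0$, and $DG_\eps(Z_\eps)\to DG(Z_0)$.
This gives $d^m$ distinct zeros of $v^{(m)}$ tending to $e_m$.
Let $J$ be the Jacobian matrix of $v^{(m)}$ at the zero that comes from $Z_0$.
The theorem follows once we show that the eigenvalues of $J$ are
\begin{itemize}
\item[(i)] $\eps^k(-a+o(1))$ for $k=0,1,\ldots,m-2$, and
\item[(ii)] $\eps^m(\nu+o(1))$, where $\nu$ runs over the $n-m+1$ eigenvalues of $DG(Z_0)$.
\end{itemize}
The list has $n$ entries. Those in (i) differ in order of magnitude from each other and from
those in (ii). So it suffices to show that each entry occurs, with the right multiplicity in (ii).

For (i), fix $k\leq m-2$ and divide row $i$ of $J-\eps^k\lambda I$ by $\eps^{\min(i,k)}$.
By (\ref{eq:v}), the rows of $J$ with $i>k$ are $O(\eps^{k+1})$. Viewed as linear forms, the
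new rows therefore tend to
$$ DF_i(e_m)\ \ (i<k),\qquad DF_k(e_m)-\lambda x_k\ \ (i=k),\qquad -\lambda x_i\ \ (i>k), $$
where the $F_i$ are taken at $\eps=0$. By (\ref{eq:minors}), their determinant tends to
$$ (-\lambda)^{n-k-1}(-a)^k(-a-\lambda). $$
This polynomial has the root $\lambda=-a$, which proves (i).

For (ii), note that $J=\eps^m\Delta\, DG_\eps(Z_\eps)\,\Delta^{-1}$ if $m=1$,
where $\Delta=\diag(1,\eps,\ldots,\eps^{n-m})$. So assume $m\geq 2$.
We separate the indices $0,\ldots,m-2$ from the others and write
$$ J\,=\,\begin{pmatrix} EA & EB\\ P & Q\end{pmatrix},\qquad E=\diag(1,\eps,\ldots,\eps^{m-2}). $$
The matrices $A$ and $B$ are bounded, and $A$ has an invertible limit by (\ref{eq:minors}).
Moreover, $\eps^mE^{-1}=O(\eps^2)$. For bounded $\lambda$ we can thus form the Schur complement
$$ S(\lambda)\,=\,Q-P\,(A-\eps^m\lambda E^{-1})^{-1}B . $$
Up to a nonvanishing factor, $\det(J-\eps^m\lambda I)$ equals
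\begin{equation}\label{eq:slow}
\det\bigl(\eps^{-m}\Delta^{-1}S(\lambda)\Delta-\lambda I\bigr).
\end{equation}
Implicit differentiation shows that $S(0)$ is the Jacobian matrix of
$(v_{m-1},v_{m+1},\ldots,v_n)$ after the elimination of $x_0,\ldots,x_{m-2}$.
By (\ref{eq:scale}), this means that
$$ \eps^{-m}\Delta^{-1}S(0)\Delta\,=\,DG_\eps(Z_\eps). $$
The row of $P$ that belongs to $v_{m-1}$ is $O(\eps^{m-1})$. For $l>m$, the row that belongs to
$v_l$ is $O(\eps^l)$, because $x_l=O(\eps^{l-m})$. Hence $\Delta^{-1}P=O(\eps^{m-1})$, and
$$ \eps^{-m}\Delta^{-1}\bigl(S(\lambda)-S(0)\bigr)\Delta\,=\,
\eps^{-m}\cdot O(\eps^{m-1})\cdot O(\eps^2)\,=\,O(\eps). $$
So (\ref{eq:slow}) converges to $\det(DG(Z_0)-\lambda I)$, locally uniformly in $\lambda$.
Hurwitz's theorem gives (ii), with multiplicities.
\end{proof}

\section{From flows to maps}

A small Euler step along a vector field turns its sinks into attracting fixed points.
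On projective space this step can be taken without raising the degree.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Proposition \ref{prop:upper}. To attain it, take $\theta$ from
(\ref{eq:theta}) and a small $\delta>0$, and consider the forms of degree $d$
\begin{equation}\label{eq:psi}
\psi_i\,=\,\sigma^{d-1}x_i+\delta\,\theta_i\qquad(0\leq i\leq n).
\end{equation}
In the chart $x_m=1$, the resulting rational map is
$$ x\,\mapsto\,x+\frac{\delta\,v^{(m)}(x)}{\sigma^{d-1}+\delta\,\theta_m}. $$
Theorem \ref{thm:field} supplies $1+d+\cdots+d^n=N$ distinct points $p$.
At each of them $\sigma(p)\to 1$ as $\eps\to 0$. Let $\rho$ run over the $nN$ eigenvalues in that theorem.
We fix $\eps$ so small that one of the numbers $\rho/\sigma(p)^{d-1}$ has positive real part and all
others have negative real part. For small $\delta$, the map $\psi$ is defined at each $p$ and fixes it.
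Its multipliers are
\begin{equation}\label{eq:mult}
1+\delta\,\rho/\sigma(p)^{d-1}+O(\delta^2).
\end{equation}
One of these lies outside the unit circle, and all others lie inside.

By the implicit function theorem, the same is true for every tuple of forms near (\ref{eq:psi}).
The tuples without a common zero are open and dense. So we obtain a non-empty open set of
endomorphisms with $N$ fixed points of the required types. By (\ref{eq:N}), they have no other fixed points.

It remains to realize the smaller values of $k$. Let $\mathcal{H}$ be the set of tuples
that define endomorphisms with $N$ distinct fixed points. It is Zariski open in a
complex vector space, hence connected. Let $\Sigma\subset\mathcal{H}$ be the closed
semialgebraic set where $D\psi$ has spectral radius $1$ at two different fixed points.

We claim that $\Sigma$ has real codimension at least two. The triples $(\psi,p,q)$,
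where $p\neq q$ are fixed points, form a finite covering of $\mathcal{H}$. Since
${\rm GL}_{n+1}$ is transitive on pairs $(p,q)$, it is enough to compute the codimension in
the fiber over $(e_0,e_1)$. This fiber is open in a linear space. Two of its coordinates are
the coefficient $\alpha_0$ of $x_0^d$ in $\psi_0$ and the coefficient $\alpha_1$ of $x_1^d$ in $\psi_1$.
Because $d\geq 2$, the matrices $\alpha_0D\psi(e_0)$ and $\alpha_1D\psi(e_1)$ depend on the other
coordinates only. So the two conditions on the spectral radii prescribe $|\alpha_0|$ and $|\alpha_1|$ as
semialgebraic functions of the other coordinates. This proves the claim.

Thus $\mathcal{H}\backslash\Sigma$ is connected. Write $k(\psi)$ for the number of attracting
fixed points. Near any $\psi\in\mathcal{H}\backslash\Sigma$, this function takes no values
other than $k(\psi)$ and $k(\psi)+1$. Hence its image is an interval of integers.
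That interval contains $N-1$ by the construction above, and it contains $0$ by Example~\ref{ex:cyclic}.
\end{proof}

The vector field $\sum_i\psi_i\,\partial/\partial x_i$ of an endomorphism defines a
foliation of $\PP^n$ by curves, of degree $d$. Its singular points are the fixed points
of $\psi$, and its linear part at $p$ is a nonzero multiple of $D\psi(p)-I$. A singular point is in the
{\em Poincar\'e domain} if the convex hull of the eigenvalues of this linear part does not contain~$0$.
Example \ref{ex:cyclic} gives the Jouanolou foliation \cite{Jou}, with eigenvalues $d\zeta-1$.
Their sum is $-d-n$, so none of its singular points is in the Poincar\'e domain when
$d\cos\frac{2\pi}{n+1}\geq 1$. Our maps lie at the other extreme.

\begin{corollary}
For all $n,d\geq 2$, there is a foliation of $\,\PP^n$ by curves, of degree $d$,
all of whose singular points are in the Poincar\'e domain.
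\end{corollary}

\begin{proof}
Take an endomorphism close to (\ref{eq:psi}). At an attracting fixed point, the
numbers $\lambda_j(p)-1$ have negative real part. At the saddle, Theorem \ref{thm:field}
and (\ref{eq:mult}) show that their arguments are as close as we like to those of $-a$ and $1$.
Since $a$ is not real, these two numbers lie in an open half-plane bounded by a line through~$0$.
\end{proof}

The attraction in our construction is weak, since all multipliers in (\ref{eq:mult}) are close to $1$.
Example \ref{ex:affine} has fewer attracting points, but their multipliers vanish.
For $n=1$, Newton's method achieves both goals at once.

\begin{problem}
For $n\geq 2$, find the largest number of fixed points of an endomorphism of degree $d$ at which
all multipliers are zero.
\end{problem}

\end{document}
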